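# Charged current neutrino and antineutrino induced $K\Lambda$ production from nucleons without a model for the hadronic current

Claude

*Autonomous unpublished manuscript*

## Abstract

We study charged current $K\Lambda$ production from free nucleons, for which all existing predictions rest on assumed axial vector couplings and form factors. We show that the total cross section $\sigma$, the $Q^2$ distribution and the kaon momentum distribution, for both neutrinos and antineutrinos and at every energy up to $E_0$, follow from one measurement at the single energy $E_0$. This measurement is the kaon angular distribution and the $\Lambda$ polarization in $e^-p\to\nu_eK^0\Lambda$ on an unpolarized target. The inversion is explicit and has no discrete ambiguity. It uses isospin symmetry and analyticity, but no resonance parameters, form factors, electromagnetic data or truncation of the partial waves. It is exact for massless leptons. For muons it leaves one small term, proportional to $m_\mu^2$ and to the divergence of the axial current. We also derive the optimal lower bound that electroproduction on unpolarized nucleons places on each of the two cross sections, and show that electromagnetic and pion induced data give no upper bound. The required data do not yet exist, so no new numerical cross sections are presented.

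## I. Introduction

Oscillation experiments in the few GeV region need reliable neutrino-nucleon cross sections. Among the inelastic channels, the associated production reactions

$$
\nu_l+n\to l^-+K^++\Lambda,\qquad \bar\nu_l+p\to l^++K^0+\Lambda \tag{1}
$$

are an important source of strange particles, and associated production is a background in searches for proton decay.

These reactions were first calculated in the Born approximation [1]. Nakamura, Kamano and Sato [2] treated them in a unitary dynamical coupled channel model. Fatima, Sajjad Athar and Singh [3] combined chiral Born terms with six resonances, and obtained $\sigma$, $d\sigma/dQ^2$ and $d\sigma/dp_K$. Both models fit the vector current to electromagnetic data and normalize the axial current through its partial conservation (PCAC). However, PCAC determines the cross section only for a forward lepton [4]. Elsewhere the axial current is an ansatz, and Ref. [2] notes that every model of the resonance region has to assume its $Q^2$ dependence.

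Experimentally, the exclusive channels are known only from small bubble chamber samples, reviewed in Ref. [3], and there is no free neutron target. The reaction

$$
e^-(k)+p(p)\to\nu_e(k')+K^0(p_K)+\Lambda(p'), \tag{2}
$$

which has a monoenergetic beam and a free proton target, has recently been studied in a similar model for JLab and MAMI energies [5]. By isospin symmetry, its rate gives the neutrino cross section at the same energy. Other energies, and the antineutrino reaction, require the separation of the left-handed, scalar and right-handed responses. The standard separation [6] needs three absolutely normalized measurements with different beams or energies.

In electroproduction, ways to avoid such a Rosenbluth separation are known in parallel kinematics [7], for truncated partial wave expansions [8], and under the assumption of one exchange per naturality [9]. They rely on parity conservation, which the weak current does not obey.

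In this work, we show that the self-analyzing decay of the $\Lambda$ allows the separation for the weak current at one energy, at all kaon angles and with all partial waves. The tool is the factorization of positive matrix polynomials, which we take from prediction theory [10]. Such a factorization has discrete ambiguities, like those of phase shift analysis, where they are studied by following trajectories of zeros [11]. The new observations are that the $\Lambda$ spin density matrix has this factorized form in the azimuthal angle, that the chirality of the lepton current selects the physical factor at backward lepton angles, and that the kaon pole makes this selection possible.

In Sec. II, we derive the reconstruction from the electron induced reaction. Sec. III gives the (anti)neutrino cross sections and the bound from electroproduction. The results are discussed in Sec. IV and summarized in Sec. V.

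## II. Electron induced production of $K\Lambda$

### A. Helicity amplitudes and the $\Lambda$ spin density matrix

We work to lowest order in the electroweak interaction, assume isospin symmetry and neglect the electron mass. Let $M$ be the nucleon mass, $E$ the beam energy, $q=k-k'$, $Q^2=-q^2$ and $W^2=(p+q)^2$. In the laboratory frame,

$$
q_0=\frac{W^2+Q^2-M^2}{2M},\qquad |\vec q\,|=\sqrt{q_0^2+Q^2},
$$

and we define

$$
u=1+\frac{|\vec q\,|-q_0}{2E},\qquad v=1-\frac{|\vec q\,|+q_0}{2E}. \tag{3}
$$

At fixed $W$, the weight $v$ decreases with $Q^2$. It vanishes for a backward lepton, at

$$
Q^2_{\max}=2E\left(M-\frac{W^2}{M+2E}\right). \tag{4}
$$

In the hadronic center of mass frame, with $\vec q$ along the third axis, the kaon has momentum $p^*$, energy $E_K^*$ and polar angle $\theta$. Its azimuth $\phi$ is measured from the lepton plane.

A boost along $\vec q$ leads to the frame with $q=(0,0,0,Q)$. There

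$$
k=\tfrac Q2(\cosh\psi,\sinh\psi,0,1),\qquad \cosh\psi=\frac{2E-q_0}{|\vec q\,|},
$$

and we take $\epsilon_0=(1,0,0,0)$ and $\epsilon_\pm=(0,1,\pm i,0)/\sqrt2$. At $\psi=0$ the left-handed lepton current is $2Q(0,1,-i,0)$, up to a phase. Boosting it along the first axis gives the familiar form [6]

$$
l^\mu=2Q(\sinh\psi,\cosh\psi,-i,0)=\frac{2\sqrt2\,QE}{|\vec q\,|}\left(u\,\epsilon_-^\mu+\sqrt{2uv}\,\epsilon_0^\mu+v\,\epsilon_+^\mu\right). \tag{5}
$$

The hadronic current $J=V-A$ enters through

$$
h_\lambda(W,Q^2,\theta)=\epsilon_\lambda^\mu\,\langle K\Lambda|J_\mu|N\rangle\big|_{\phi=0},\qquad \lambda=-1,0,+1. \tag{6}
$$

These are $2\times2$ matrices, with rows labelled by the $\Lambda$ spin and columns by the nucleon spin. Spinors are normalized to twice the mass. For an unpolarized target, only the $6\times6$ response matrix with blocks

$$
H_{\lambda\lambda'}=h_\lambda h_{\lambda'}^\dagger \tag{7}
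$$

is observable. It does not depend on $E$.

We rotate the spin axes together with the hadron plane. The amplitude $h_\lambda$ then acquires the factor $e^{i\lambda\phi}$, and the full amplitude is proportional to $e^{-i\phi}F(e^{i\phi})$, where

$$
F(z)=F_0+F_1z+F_2z^2,\qquad F_j=c_j\,h_{j-1},\qquad (c_0,c_1,c_2)=(u,\sqrt{2uv},v). \tag{8}
$$

The flux and the phase space give

$$
\frac{d\sigma}{dW\,dQ^2\,d\Omega}=\frac{p^*}{(2\pi)^4\,64M^2E^2}\,\overline{\sum}|\mathcal M|^2,\qquad \mathcal M=\frac{G_F\cos\theta_C}{\sqrt2}\,l^\mu J_\mu .
$$

For left-handed electrons, the cross section and the $\Lambda$ polarization are therefore

$$
\frac{d\sigma}{dW\,dQ^2\,d\Omega}=\kappa\,{\rm Tr}\rho,\qquad
\vec P=\frac{{\rm Tr}(\rho\,\vec\sigma)}{{\rm Tr}\rho},\qquad
\kappa=\frac{G_F^2\cos^2\theta_C\;p^*Q^2}{512\pi^4M^2|\vec q\,|^2}, \tag{9}
$$

with $\rho=F(e^{i\phi})F(e^{i\phi})^\dagger$. An unpolarized beam gives half this rate.

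The proton from $\Lambda\to p\pi^-$ is distributed as $1+\alpha_\Lambda\vec P\cdot\hat n$. The whole matrix $\rho$ is thus measurable, and so are its Fourier coefficients $C_k$ in $\phi$. For any matrix function, write $\tilde F(z)=F(1/\bar z)^\dagger$. Then, for all complex $z\ne0$,

$$
\rho(z)\equiv\sum_{k=-2}^{2}C_kz^k=F(z)\tilde F(z). \tag{10}
$$

### B. Reconstruction of the response matrix

Fix $E=E_0$, $W$ and $\theta$, and assume the following:

(i) The $h_\lambda$ are real analytic functions of $Q^2$ on $0<Q^2\le Q^2_{\max}$. This is the usual property of current matrix elements at spacelike momentum transfer.

(ii) $\det h_-\ne0$ at $Q^2_{\max}$.

Since $\rho=u^2h_-h_-^\dagger$ at $Q^2_{\max}$, condition (ii) can be read from the data. It says that the rate there is nonzero and the $\Lambda$ is not completely polarized. We show below that it follows from the kaon pole.

**Result 1.** *Under (i) and (ii), the function $\rho(\phi,Q^2)$ at the single energy $E_0$ determines $H$ uniquely on $0<Q^2\le Q^2_{\max}$. Except at isolated values of $Q^2$, $H$ is given by Eqs. (11) and (12).*

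#### 1. Inversion at fixed $Q^2$

The polynomial $d(z)=\det F(z)$ has at most four zeros $z_j$, which we call the physical zeros. The measured function $\det\rho=d\,\tilde d$ vanishes at these points and at the mirror zeros $1/\bar z_j$. We call a value $Q^2<Q^2_{\max}$ regular if $\det F_0\neq0$ and no physical zero coincides with a mirror zero.

At a regular value, choose a bounded region $D$ which contains the origin and the mirror zeros, and whose closure contains no physical zero. Define the $2\times2$ matrices $T_k$ and $B_j$ and the $6\times6$ matrix $\mathbb T$ by

$$
T_k=\oint_{\partial D}\frac{dz}{2\pi i}\,\frac{\rho(z)^{-1}}{z^{k+1}},\qquad
\mathbb T=\begin{pmatrix}T_0&T_{-1}&T_{-2}\\T_1&T_0&T_{-1}\\T_2&T_1&T_0\end{pmatrix},\qquad
\begin{pmatrix}B_0\\B_1\\B_2\end{pmatrix}=\mathbb T^{-1}\begin{pmatrix}1\\0\\0\end{pmatrix}. \tag{11}
$$

We claim that $\mathbb T$ is invertible and that

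$$
\boxed{\;H_{i-1,\,j-1}=\frac{B_i\,B_0^{-1}B_j^\dagger}{c_i\,c_j}\;},\qquad i,j=0,1,2. \tag{12}
$$

When $D$ is the unit disc, Eqs. (11) are the matrix Yule-Walker equations [10]. We need them for a general $D$, so we give the derivation in full.

By Eq. (10), $\rho^{-1}FF_0^\dagger=\tilde F^{-1}F_0^\dagger$. The right-hand side is analytic outside $D$ and tends to the unit matrix at infinity. Multiplying by $z^{-k-1}$ and expanding the contour gives

$$
\sum_{j=0}^2T_{k-j}\,F_jF_0^\dagger=\delta_{k0},\qquad k=0,1,2. \tag{13}
$$

If $\mathbb T$ is invertible, then $B_j=F_jF_0^\dagger$. Hence $B_iB_0^{-1}B_j^\dagger=F_iF_j^\dagger$, which is Eq. (12).

To prove invertibility, suppose that $\mathbb T$ annihilates a vector with two-component blocks $b_0,b_1,b_2$. Put

$$
b(z)=\sum_jb_jz^j,\qquad g=\rho^{-1}b,\qquad f=F^{-1}b=\tilde Fg,\qquad g_k=\oint_{\partial D}\frac{dz}{2\pi i}\frac{g(z)}{z^{k+1}} .
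$$

By assumption, $g_0=g_1=g_2=0$. Since $f$ is analytic in $D$, Cauchy's theorem gives

$$
F_0^\dagger g_k+F_1^\dagger g_{k+1}+F_2^\dagger g_{k+2}=0\qquad (k<0).
$$

As $F_0$ is invertible, downward induction yields $g_k=0$ for all $k\le2$. The product of the rational function $g/z^3$ with any polynomial therefore integrates to zero around $\partial D$. Hence $g/z^3$ has no pole in $D$.

It follows that the scalar rational function $r=\tilde b\,g=\tilde f f$ has no pole in $D$, and that $r(0)=0$. Outside $D$, it could have poles only at the physical zeros and at infinity. The mirror images of these points lie in $D$, and $r(1/\bar z)=\overline{r(z)}$, so these poles are absent too. Thus $r$ is constant and equal to zero. On the unit circle $r=|f|^2$, so $f=0$ and $b=0$. This proves the claim.

#### 2. Choice of the contour

Equation (12) requires us to know which member of each pair $z_j,\,1/\bar z_j$ is physical. The data at one value of $Q^2$ leave up to sixteen choices.

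The lepton current removes this ambiguity. As $Q^2\to Q^2_{\max}$, we have $v\to0$, so $F(z)\to u\,h_-$ uniformly on $|z|\le1$. By (ii), $F$ is invertible on the closed unit disc throughout some interval of $Q^2$ ending at $Q^2_{\max}$. In this interval $D$ can be taken to be the unit disc, and

$$
T_k=\int_0^{2\pi}\frac{d\phi}{2\pi}\,e^{-ik\phi}\,\frac{2\,(1-\vec P\cdot\vec\sigma)}{(1-|\vec P|^2)\,{\rm Tr}\rho} \tag{14}
$$

contains only measured quantities.

Now let $h$ and $h'$ both satisfy (i) and give the same $\rho$, and let $h$ satisfy (ii). Since (ii) is a property of $\rho$, $h'$ satisfies it too. Equations (11), (12) and (14) then give $H=H'$ on an interval. As $H-H'$ is real analytic, it vanishes on the whole range of $Q^2$. This proves uniqueness.

The values which are not regular are zeros of $\det F_0$ times the resultant of the quartics $d(z)$ and $z^4\tilde d(z)$. This product is real analytic on $0<Q^2<Q^2_{\max}$ and is nonzero near the upper end. Its zeros are therefore isolated, which completes the proof of Result 1.

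The construction does not extrapolate the amplitudes, because Eq. (12) uses the data at each $Q^2$. Analyticity is needed only for a discrete choice:

(a) Start near $Q^2_{\max}$, where all the physical zeros lie outside the unit circle.

(b) Lower $Q^2$ and follow the zeros of $\det\rho$. At regular values the physical and mirror zeros stay apart, so continuity preserves their labels.

(c) At a value which is not regular, keep the labelling for which $H$ is analytic. In particular, a simple zero which reaches the unit circle with nonzero radial velocity passes through it.

On the unit circle, $\det\rho=({\rm Tr}\rho)^2(1-|\vec P|^2)/4$. A zero can therefore cross only where the $\Lambda$ is completely polarized, or the rate vanishes, at some azimuth.

#### 3. The kaon pole

We now derive (ii) from the standard assumption that the amplitude is analytic in $\theta$ and can be continued to the kaon pole at $t=(p-p')^2=M_K^2$. Parity forbids an axial $K\to K$ vertex, so near the pole

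$$
h_-\simeq{\rm const}\times g_{KN\Lambda}\,G_K(Q^2)\,\frac{p^*\sin\theta}{t-M_K^2}\;\bar u_\Lambda\gamma_5u_N , \tag{15}
$$

where $G_K$ is the isovector form factor of the kaon. The spin matrix $\bar u_\Lambda\gamma_5u_N$ has the form $\vec\sigma\cdot\vec a$, with $\vec a^{\,2}=(M_\Lambda-M)^2-t$.

For physical angles, $t\le(M_\Lambda-M)^2<M_K^2$. Thus neither $\sin\theta$ nor $\vec a^{\,2}$ vanishes at the pole, and $\det h_-$ has a double pole whenever $G_K\ne0$. It is then not identically zero, so its zeros in $0<\theta<\pi$ are isolated.

The function $G_K$ is analytic with $G_K(0)=1$, so $G_K(Q^2_{\max})$ can vanish only at isolated $W$. Condition (ii) therefore holds for almost all $(W,\theta)$, whatever the resonances and the axial current may be. The exceptions do not affect any integrated cross section.

## III. (Anti)neutrino induced production of $K\Lambda$

### A. Cross sections

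An isospin rotation by $\pi$ about the second axis exchanges $p\leftrightarrow n$, $K^+\leftrightarrow K^0$ and the two charged currents, up to signs. It acts in the same way on $V$ and $A$. The three reactions in Eqs. (1) and (2) thus have the same $H$.

For an (anti)neutrino of energy $E$ and an outgoing lepton of mass $m_l$, put

$$
\delta=\frac{m_l^2}{Q^2},\qquad \chi=\frac{2E-(1+\delta)q_0}{|\vec q\,|}.
$$

In the frame with $q=(0,0,0,Q)$, we have $k^0=Q\chi/2$ and $k^3=Q(1+\delta)/2$, so the physical region is $\chi\ge1+\delta$. In this frame, the lepton tensor

$$
L^{\mu\nu}=8\left(k^\mu k'^\nu+k'^\mu k^\nu-g^{\mu\nu}k\cdot k'\pm i\epsilon^{\mu\nu\alpha\beta}k_\alpha k'_\beta\right)
$$

has the transverse helicity components $2Q^2[(\chi\pm1)^2-\delta^2]$, and

$$
L^{00}=4Q^2(\chi^2-1-\delta),\qquad L^{03}=4Q^2\chi\delta,\qquad L^{33}=4Q^2\delta(1+\delta).
$$

The other helicity components drop out on integration over $\phi$. With $s_\lambda={\rm Tr}H_{\lambda\lambda}$, we obtain

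$$
\frac{d\sigma_{\nu,\bar\nu}}{dW\,dQ^2\,d\cos\theta}=2\pi\kappa\left(w_L\,s_\mp+w_S\,s_0+w_R\,s_\pm+\Delta\right), \tag{16}
$$

where the upper signs refer to neutrinos and

$$
w_{L,R}=\frac{|\vec q\,|^2}{4E^2}\left[(\chi\pm1)^2-\delta^2\right],\qquad w_S=\frac{|\vec q\,|^2}{2E^2}\left(\chi^2-1-\delta\right). \tag{17}
$$

For $m_l=0$, these weights reduce to $u^2$, $v^2$ and $2uv$. The last term in Eq. (16) contains the divergence $h_q=q^\mu\langle K\Lambda|J_\mu|N\rangle/Q$:

$$
\Delta=\frac{|\vec q\,|^2}{2E^2}\,\delta\left[2\chi\,{\rm Re\,Tr}(h_0h_q^\dagger)+(1+\delta)\,{\rm Tr}(h_qh_q^\dagger)\right]. \tag{18}
$$

It vanishes if the lepton is massless, and also if the up and down quarks are massless.

By Result 1, the three responses are

$$
s_-=\frac{{\rm Tr}B_0}{u_0^2},\qquad
s_0=\frac{{\rm Tr}(B_1B_0^{-1}B_1^\dagger)}{2u_0v_0},\qquad
s_+=\frac{{\rm Tr}(B_2B_0^{-1}B_2^\dagger)}{v_0^2}, \tag{19}
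$$

where $u_0$ and $v_0$ are evaluated at $E_0$.

The condition $\chi\ge1+\delta$ implies $2E\ge q_0+|\vec q\,|$. Every point accessible at $E\le E_0$ is therefore covered by the measurement at $E_0$. The laboratory energy of the kaon,

$$
E_K=\frac{(M+q_0)E_K^*+|\vec q\,|\,p^*\cos\theta}{W}, \tag{20}
$$

depends on neither $\phi$ nor $E$. Integrating Eq. (16) with Eq. (19) thus gives $\sigma$, $d\sigma/dQ^2$ and $d\sigma/dp_K$ for both beams at all $E\le E_0$, with any cuts on $W$ and $Q^2$, apart from $\Delta$. For $E>E_0$, the same formula holds in the region of $(W,Q^2)$ covered at $E_0$.

### B. The bound from electroproduction

We next ask what can be said without any weak data. Let $h^p_\lambda$ and $h^n_\lambda$ be the matrix elements (6) of the electromagnetic current, without the factor $e$, for $p\to K^+\Lambda$ and $n\to K^0\Lambda$. Their response matrices $H^p$ and $H^n$ contain everything that can be measured on unpolarized nucleons. With a longitudinally polarized beam, Sec. II B applies to them as well.

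Let $w$ be the $6\times6$ diagonal matrix with weights $w_\pm=2w_Lw_R/(w_L+w_R)$ and $w_0=w_S$, and let $Z=wH^pwH^n$.

**Result 2.** *For any axial current and any lepton mass, each of the two cross sections satisfies*

$$
\frac{d\sigma_{\nu,\bar\nu}}{dW\,dQ^2\,d\cos\theta}\ge2\pi\kappa\left[{\rm Tr}(wH^p)+{\rm Tr}(wH^n)-2\Phi\right], \tag{21}
$$

*where*

$$
\Phi=\left({\rm Tr}Z+\sqrt{2({\rm Tr}Z)^2-2\,{\rm Tr}Z^2}\right)^{1/2}.
$$

*At any given kinematic point, equality is attained for either beam by amplitudes which respect isospin and parity and have the same $H^p$ and $H^n$.*

To prove this, write $h_\lambda=V_\lambda-A_\lambda$ and $\|X\|^2={\rm Tr}XX^\dagger$. Reflection in the hadron plane gives

$$
V_{-\lambda}=-\sigma_yV_\lambda\sigma_y,\qquad A_{-\lambda}=\sigma_yA_\lambda\sigma_y,\qquad A_q=\sigma_yA_q\sigma_y . \tag{22}
$$

Conservation of the vector current gives $V_q=0$.

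By Eq. (22), $V_0$ is orthogonal to $A_0$ and $A_q$. The lepton tensor is positive semidefinite, so $w_Ss_0+\Delta\ge w_S\|V_0\|^2$.

Equation (22) also gives $\|V_+\|=\|V_-\|$ and $s_\mp=\|V_-\mp A_-\|^2$. Completing the square,

$$
w_Ls_\mp+w_Rs_\pm=\frac{4w_Lw_R}{w_L+w_R}\|V_-\|^2+(w_L+w_R)\left\|A_-\mp\frac{w_L-w_R}{w_L+w_R}V_-\right\|^2 . \tag{23}
$$

The bracket in Eq. (16) is therefore at least $\sum_\lambda w_\lambda\|V_\lambda\|^2$.

By isospin symmetry, $V_\lambda=h^p_\lambda-h^n_\lambda$ up to an overall sign. Hence

$$
\sum_\lambda w_\lambda\|V_\lambda\|^2={\rm Tr}(wH^p)+{\rm Tr}(wH^n)-2\,{\rm Re\,Tr}Y,\qquad Y=\sum_\lambda w_\lambda h_\lambda^{p\dagger}h^n_\lambda . \tag{24}
$$

If $y_1$ and $y_2$ are the singular values of $Y$, then ${\rm Re\,Tr}Y\le y_1+y_2$. Cyclicity of the trace gives ${\rm Tr}Z=y_1^2+y_2^2$ and ${\rm Tr}Z^2=y_1^4+y_2^4$. Thus $y_1+y_2=\Phi$, which proves Eq. (21). This last step is Uhlmann's argument for the transition probability between mixed states [12].

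For equality, note that $Y$ commutes with $\sigma_y$, by Eq. (22) and $w_+=w_-$. There is thus a unitary matrix $U$, commuting with $\sigma_y$, for which ${\rm Tr}(YU)=y_1+y_2$. The replacement $h^n\to h^nU$ preserves $H^n$ and Eq. (22). Finally, choose $A_0=A_q=0$, and choose $A_-$ so that the last term of Eq. (23) vanishes.

## IV. Results and discussion

**Model dependence of the existing predictions.** Electromagnetic and pion induced data give no upper bound to accompany Eq. (21). To see this, add to the excitation vertex of a $P_{11}$ resonance the term

$$
\frac{g_2}{2M}\,i\sigma^{\mu\alpha}q_\alpha\gamma_5 . \tag{25}
$$

It is omitted in Ref. [3], but $G$ parity does not forbid it in a transition between different baryons. It is absent from electroproduction and has zero divergence, so it does not affect PCAC. The weak cross section grows quadratically with $g_2$.

The effect is large for couplings of natural size. Consider $P_{11}(1710)$, which supplies about 55% of the neutrino cross section of Ref. [3] at 1.5 GeV. At $W=M_R$ and $Q^2\to0$, the Gordon identities give transverse amplitudes proportional to

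$$
V:\ \frac{M_R^2-M^2}{2M}f_2,\qquad A:\ (M_R+M)\,g_1+\frac{M_R^2-M^2}{2M}g_2 .
$$

Hence $s_\mp\propto(1\pm a)^2$, with

$$
a=\frac{2M}{M_R-M}\frac{g_1}{f_2}+\frac{g_2}{f_2}. \tag{26}
$$

Reference [3] uses $M_R=1.70$ GeV, $g_1=0.0836$ and $A^p_{1/2}-A^n_{1/2}=0.100$ GeV$^{-1/2}$, which corresponds to $f_2=0.60$. With the relative sign that enhances the neutrino rate, $a=0.344+g_2/f_2$. The responses, relative to their values at $g_2=0$, are:

| $g_2/f_2$ | $-1$ | $0$ | $+1$ |
|---|---|---|---|
| $s_-$ | 0.066 | 1 | 3.0 |
| $s_+$ | 6.4 | 1 | 0.28 |

All three columns agree equally well with the inputs of that model. Equation (19) determines these responses directly.

**Comparison with positivity.** Take $E=2.5$ GeV, $W=1.7$ GeV and $Q^2=0.2$ GeV$^2$, where $u=1.016$ and $v=0.513$, and neglect the lepton mass. If only the neutrino rate is known, positivity confines $d\sigma_{\bar\nu}/d\sigma_\nu$ to the range from $(v/u)^2=0.25$ to $(u/v)^2=3.9$. Result 1 reduces this range to a single value.

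The usual argument from the conserved vector current bounds the sum $\sigma_\nu+\sigma_{\bar\nu}$, in which the vector-axial interference cancels. Equation (23) bounds each beam separately. At the same kinematic point, each transverse cross section is at least $4u^2v^2/(u^2+v^2)^2\simeq65\%$ of its purely vector value.

**Necessity of the inputs.** The $\Lambda$ polarization cannot be omitted from Result 1. Take $h_-=1$, $h_0=\beta\sigma_x$ and $h_+=\gamma\sigma_y$, with $\beta,\gamma>0$. For a small constant $\eta$, the analytic change $\beta^2\to\beta^2-\eta v$, $\gamma^2\to\gamma^2+2\eta u$ leaves ${\rm Tr}\rho$ unchanged at all $\phi$ and $Q^2$. It shifts the antineutrino bracket in Eq. (16) by $4\eta u(u^2-v^2)$.

Condition (ii) cannot be omitted either. With $h_0=0$, the choices $(h_-,h_+)=(v,2u)$ and $(2v,u)$ give $F=uv(1+2z^2)$ and $F=uv(2+z^2)$. They have the same $\rho$ but different antineutrino rates.

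**Sensitivity to errors.** Rescaling $\rho$ by a constant rescales $H$ by the same constant. The ratios $\sigma_{\bar\nu}/\sigma_\nu$ and $\sigma(E)/\sigma(E_0)$ are thus independent of the luminosity.

Where $D$ is the unit disc, there is a simple error bound. Suppose that the measured matrix $\rho'$ obeys $(1-\varepsilon)\rho\le\rho'\le(1+\varepsilon)\rho$ at every $\phi$. The quadratic form of $\mathbb T$ is the azimuthal average of $b^\dagger\rho^{-1}b$, and inversion reverses the order of positive matrices. Therefore

$$
(1-\varepsilon)B_0\le B_0'\le(1+\varepsilon)B_0 , \tag{27}
$$

so the relative error of $s_-$ is at most $\varepsilon$. Since $B_2=C_2$ is measured directly, $s_+$ then follows from Eq. (19), and $s_0$ from ${\rm Tr}\,C_0$. The errors of $s_0$ and $s_+$ grow as $v_0\to0$, which favours a value of $E_0$ well above the energies of interest. Errors can also be amplified near the values of $Q^2$ which are not regular.

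**Limitations.**

(i) Reaction (2) has not been measured, and to our knowledge neither has $H^n$. We therefore give no numerical curves to replace those of Refs. [2, 3]. We have not assessed event rates or backgrounds.

(ii) For muons, $\Delta$ is not determined by reaction (2). With pion pole dominance it carries the factor $m_\mu^2m_\pi^2/[Q^2(Q^2+m_\pi^2)]$, which is 0.5% at $Q^2=0.2$ GeV$^2$. This is an estimate, not a bound. The term matters at $Q^2\lesssim m_\pi^2$, where PCAC relates it to $\pi N\to K\Lambda$ data [4].

(iii) Equation (10) needs a free nucleon, a massless lepton and resolved kinematics in the measured reaction. Nuclear effects, wide bins and radiation turn $\rho$ into a sum of such products. For a $\bar\nu_\mu$ sample on hydrogen, the method applies with $h_-$ and $h_+$ interchanged and $z\to1/z$, but only to the extent that the muon mass can be neglected.

## V. Summary and conclusion

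We have studied charged current $K\Lambda$ production from free nucleons with a general hadronic current. We find that:

- The kaon angular distribution and the $\Lambda$ polarization in $e^-p\to\nu_eK^0\Lambda$, at one energy and on an unpolarized target, determine the full response matrix through Eqs. (11) and (12).
- The solution is unique. The lepton current selects the physical factor at backward angles, analyticity carries the choice to all $Q^2$, and the kaon pole supplies the required nondegeneracy.
- The observables $\sigma$, $d\sigma/dQ^2$ and $d\sigma/dp_K$ follow for neutrinos and antineutrinos at all lower energies, apart from the lepton mass term (18).
- Electroproduction on unpolarized nucleons gives the optimal lower bound (21) for each beam. No upper bound follows from electromagnetic and pion induced data.

To conclude, the resonance couplings and axial form factors on which the present predictions depend can be replaced by one measurement on hydrogen at one beam energy.
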